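# Postnikov stems beyond the $E^{n+2}$-term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Blanc showed that the Postnikov $n$-stem of a (co)simplicial space determines the $E^{n+2}$-term of its homotopy spectral sequence. We show that it also constrains every later differential. If two such spaces have equivalent $n$-stems and their spectral sequences first differ at $d^{r+n}$, then the difference is induced by a morphism of spectral sequences already defined on $E^r$. For simplicial spaces we determine exactly which pairs of spectral sequences arise from equivalent $n$-stems. We also find the sharp range in which an abstract simplicial stem has a spectral sequence, correcting a statement of Baues and Blanc.

## 1. Introduction

All (co)simplicial spaces are pointed and degreewise connected. For a space $X$, let $X[a,b)=P^{b-1}(X\langle a\rangle)$ be the Postnikov window carrying the groups $\pi_tX$ with $a\le t<b$.

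An *$n$-stem* is a tower $\cdots\to Q_1\to Q_0$ in which $Q_k$ has homotopy only in degrees $k,\dots,k+n$, and $Q_{k+1}\to Q_k$ is an isomorphism on $\pi_t$ for $k<t\le k+n$. The $n$-stem of $X$ is $\mathcal P[n]X=(X[k,k+n+1))_k$. We apply this functor degreewise to (co)simplicial spaces. An equivalence of diagrams is a zigzag of objectwise weak equivalences.

### Previous results

Baues and Blanc proved that $\mathcal P[n]X$ determines the homotopy spectral sequence of $X$ through $E^{n+2}$ [BB, Theorems 3.14 and 4.12]. They use only its *spiral $n$-system*, a collection of long exact sequences attached to the windows. Baues, Blanc and Chorny obtained versions for truncated mapping algebras [BBC]. Blanc and Meadows extended the theorem to $(\infty,1)$-categories [BM, Theorem A]. All these results stop at $E^{n+2}$.

### New results

**Theorem A.** *Let $X,Y$ be simplicial spaces, and let an equivalence $\mathcal P[n]X\simeq\mathcal P[n]Y$ induce $\theta:E^2X\cong E^2Y$. The equivalence determines homomorphisms*
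$$\phi^r:E^r_{s,t}X\longrightarrow E^r_{s-r-n,\;t+r+n-1}Y\qquad(r=2,3,\dots),$$
*each defined when its predecessors vanish. Whenever $\phi^r$ is defined:*

1. *$\theta$ commutes with $d^2,\dots,d^{r+n-1}$, and so induces $E^{r+n}X\cong E^{r+n}Y$.*
2. *$\phi^r$ induces maps on all pages from $E^r$ on, and these anticommute with the differentials.*
3. *On $E^{r+n}$ we have $\theta d^{r+n}-d^{r+n}\theta=\phi^r$.*

The Baues–Blanc determination of $E^{n+2}$ by the stem is part (1) for $r=2$. The theorem also holds for cosimplicial spaces away from the fringe, and for (co)simplicial spectra (Remark 4.3). It has the following immediate consequences.

**Corollary.**

(a) *The $n$-stem determines $d^{n+2}$ up to maps induced by homomorphisms $E^2_{s,t}\to E^2_{s-n-2,t+n+1}$.*

(b) *If $\operatorname{Hom}(E^r_{s,t}X,E^r_{s-r-n,t+r+n-1}X)=0$ for all $s,t$ and $2\le r\le R$, then the $n$-stem of $X$ determines its spectral sequence through $E^{R+n+1}$.*

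Part (a) cannot be obtained from the spiral $n$-system. In Example 7.2 the stem determines $E^{n+3}=E^\infty$, while the spiral $n$-system does not.

For the exact answer, call $(C,D)$ a *multicomplex* if $C$ is a bigraded free abelian group, with $C_{m,t}=0$ unless $1\le t\le m$ and $m\ge2$, and
$$D=D_0+D_1+\cdots,\qquad D_i:C_{m,t}\to C_{m-1,t+i},\qquad D^2=0.$$
Filtering by $t$ gives a spectral sequence, indexed so that $E^2_{m-t,t}$ is the $D_0$-homology. Throughout we disregard $E^2_{0,1}$, which is involved in no differential.

**Theorem B.** *Two spectral sequences are the homotopy spectral sequences of simplicial spaces with equivalent $n$-stems if and only if they come from multicomplexes $(C,D)$ and $(C,D')$ on the same bigraded group with $D_i=D'_i$ for all $i\le n$.*

Theorem 6.2 is a more precise form, which includes $\theta$, the maps $\phi^r$, and the extensions between rows. It describes all relations that follow from the existence of an equivalence of stems. A particular stem may impose further constraints.

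Finally, consider stems that need not come from a space. As in [BB], an *$R$-truncated spectral sequence* consists of pages $E^2,\dots,E^R$ with their differentials, where $d^Rd^R=0$ is not required.

**Theorem C.** *Let $n,R\ge2$. There is a functor from simplicial $n$-stems to $R$-truncated spectral sequences, with $E^2=\pi_*\pi_*$ and agreeing with the homotopy spectral sequence on stems equivalent to some $\mathcal P[n]X$, if and only if $2R\le n+3$.*

Thus the natural $(n+1)$-truncated spectral sequence asserted in [BB, Corollary 3.17] does not exist for general stems when $n\ge2$. Their theorem for stems of spaces is unaffected.

To my knowledge Theorems A–C are new. Sections 3 and 4 are motivated by two familiar ideas: connecting maps of truncations package several differentials at once (see [CDN]), and lifts along a tower of truncations have difference classes (see [BP]). Proposition 5.1 adapts an argument of Meyer and Nest [MN]. Related representation theorems appear in [SV, CV].

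From now on $N=n+1$.

## 2. Cartan–Eilenberg systems

A *system* $H$ [CE, XV.7] consists of abelian groups $H_m(a,b)$ for integers $a\le b$, with

- functorial maps $\eta:H_m(a,b)\to H_m(a',b')$ for $a'\le a$ and $b'\le b$;
- maps $\partial:H_m(a,b)\to H_{m-1}(b,c)$, natural in $a\le b\le c$,

such that the sequences
$$\cdots\to H_m(b,c)\to H_m(a,c)\to H_m(a,b)\xrightarrow{\partial}H_{m-1}(b,c)\to\cdots$$
are exact. It follows that $H(a,a)=0$ and $\partial\partial=0$. We call $b-a$ the *width* of $(a,b)$.

Put $E_{m,t}=H_m(t,t+1)$. Here $m$ is the total degree and $t$ is the *row*. For $j\ge1$ put
$$Z_j=\operatorname{im}\big(H_m(t,t+j)\to E_{m,t}\big),\qquad B_j=\ker\big(E_{m,t}\to H_m(t-j+1,t+1)\big).$$
Write $x\to_j y$ if some $\xi\in H_m(t,t+j)$ has $\eta\xi=x\in E_{m,t}$ and $\partial\xi=y\in E_{m-1,t+j}$. The spectral sequence of $H$ has $E^{j+1}_{m-t,t}=Z_j/B_j$, and $d^{j+1}$ is induced by $\to_j$.

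**Lemma 2.1.** *Let $t<c\le t+j$ and $y\in E_{m-1,t+j}$. If $\xi\in H_m(t,c)$ lifts $x$ and $\partial\xi=\eta y$ in $H_{m-1}(c,t+j+1)$, then $x\to_jy$.*

*Proof.* The class $\partial\xi$ vanishes in $H_{m-1}(c,t+j)$, so $\xi$ lifts to $\hat\xi\in H_m(t,t+j)$. Then $\partial\hat\xi-y$ vanishes in $H_{m-1}(c,t+j+1)$, so it equals $\partial u$ for some $u\in H_m(c,t+j)$. The class $\hat\xi-\eta u$ lifts $x$ and has boundary $y$. ∎

A system is *first quadrant* if $E_{m,t}=0$ unless $1\le t\le m$ and $m\ge2$. If $E_{m,t}=0$ for $t>m$, then $H_m(a,b)$ is independent of $b>m$, and we denote this group by $H_m(a,\infty)$.

For a simplicial space $X$, let $W(a,b)$ be the universal cover of the realization $|X[a,b)|$, for $a\le b\le\infty$. There are natural fibre sequences
$$W(b,c)\to W(a,c)\to W(a,b).\tag{1}$$
Indeed, realization preserves fibre sequences of degreewise connected simplicial spaces [BF, Theorem B.4]. Passing to universal covers is harmless, since the fibre is simply connected if $b\ge2$ and the base is contractible if $b\le1$.

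Put $F_a=W(a,\infty)$. The relative homotopy groups
$$H^X_m(a,b)=\pi_m(F_a,F_b)\cong\pi_mW(a,b)$$
form a first quadrant system with $E_{m,t}=\pi_{m-t}\pi_tX$. This is the Postnikov construction of the homotopy spectral sequence [BF, Theorem B.5]. It agrees up to sign with the spiral spectral sequence used in [BB], by [DKS, §8.4].

## 3. From stems to congruences

**Definition 3.1.** An *$n$-congruence* from $H$ to $H'$ consists of isomorphisms $\theta$ and homomorphisms $\Phi$,
$$\theta:H_m(a,b)\to H'_m(a,b),\qquad \Phi:H_m(a,b)\to H'_{m-1}(a+N,b+N)\qquad(b-a\le N).$$
Both families are required to commute with $\eta$, and to satisfy
$$\Phi=\theta\partial-\partial\theta\quad\text{when }b-a=N.\tag{2}$$

The essential condition is that the defect (2) extends compatibly to all smaller widths.

**Proposition 3.2.** *An equivalence $\mathcal P[n]X\simeq\mathcal P[n]Y$ determines an $n$-congruence from $H^X$ to $H^Y$.*

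*Proof.* Windows of width at most $N$ are functorial Postnikov sections of the terms of the stem. So the equivalence identifies the diagrams $\{W(a,b)\}_{b-a\le N}$ for $X$ and $Y$. This gives $\theta$. Write $T_k=W(k,k+N)$ for the common tower.

For $b-a\le N$, factor $T_b\to T_a$ through $L=W(b,a+N)$. By (1) there are natural isomorphisms
$$\pi_m(T_a,L)\cong\pi_mW(a,b),$$
$$\pi_m(L,T_b)\cong\pi_m\big(*,W(a+N,b+N)\big)\xrightarrow[\cong]{\ \partial\ }\pi_{m-1}W(a+N,b+N).$$
For $m\ge3$, the exact sequence of the composite $T_b\to L\to T_a$ therefore contains
$$\pi_{m-1}W(a+N,b+N)\xrightarrow{\iota}\pi_m(T_a,T_b)\xrightarrow{\rho}\pi_mW(a,b).$$
This sequence of abelian groups depends only on the stem.

The maps of towers $F^X\to T$ and $F^Y\to T$ induce two sections $u_X,u_Y$ of $\rho$. In particular $\rho$ is onto in every degree, so $\iota$ is injective. Identify the source of $\iota$ with $H^Y_{m-1}(a+N,b+N)$, and define $\Phi$ by
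$$\iota\Phi x=u_Xx-u_Y\theta x.\tag{3}$$
For $m\le2$ the target of $\Phi$ is zero. All these maps are natural in $(a,b)$, so $\Phi$ commutes with $\eta$.

If $b=a+N$, then $L$ is contractible. The boundary $\pi_m(T_a,T_b)\to\pi_{m-1}T_b$ is then left inverse to $\iota$. Its composites with $u_X$ and $u_Y$ are the maps $\partial$ of $H^X$ and $H^Y$. Applying it to (3) gives (2). ∎

## 4. Proof of Theorem A

Fix an $n$-congruence from $H$ to $H'$. For $b-a\ge N$ and $\xi\in H_m(a,b)$, define
$$\Phi\xi=\eta\theta\partial\xi-\partial\theta\eta\xi\in H'_{m-1}(a+N,b+N).\tag{4}$$
The first term passes through $H_{m-1}(b,b+N)$, and the second through $H_m(a,a+N)$. In width $N$ this agrees with (2).

**Lemma 4.1.** *In all widths, $\Phi\eta=\eta\Phi$ and $\Phi\partial=-\partial\Phi$.*

*Proof.* Formula (4) is natural in $(a,b)$. A map $\eta$ between a window of width less than $N$ and one of width greater than $N$ factors through width $N$, by lowering the endpoints one step at a time. This proves the first identity.

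For the second, consider $\partial:H_m(a,b)\to H_{m-1}(b,c)$. By naturality we may lower $a$ and raise $c$, so assume both widths are at least $N$. By (4) and $\partial\partial=0$, both $\partial\Phi$ and $-\Phi\partial$ equal the composite
$$H_m(a,b)\xrightarrow{\partial}H_{m-1}(b,b+N)\xrightarrow{\theta}H'_{m-1}(b,b+N)\xrightarrow{\partial}H'_{m-2}(b+N,c+N).\qquad∎$$

The next lemma compares differentials of every length, with no vanishing hypothesis.

**Lemma 4.2.** *Let $\xi\in H_m(t,t+j)$ witness $x\to_jy$, and let $\xi_i$ denote its image in $H_m(t,t+i)$. If $j\le n$, then $\theta x\to_j\theta y$. If $j=n+w$ with $w\ge1$, then*
$$\partial\theta\xi_N=\eta\theta y-\Phi\xi_w\quad\text{in }H'_{m-1}(t+N,t+j+1).\tag{5}$$
*In particular, if $\Phi\xi_w=\eta z$ with $z\in E'_{m-1,t+j}$, then $\theta x\to_j\theta y-z$.*

*Proof.* For $j\le n$, apply (2) to the image of $\xi$ in $H_m(t+j-N,t+j)$, and project to $E'_{m-1,t+j}$. This gives $\theta y-\partial\theta\xi=\eta\Phi\xi$. The right side is zero, since this map $\eta$ factors through $H'(t+N,t+N)$.

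For $j=n+w$, project (4) to $H'_{m-1}(t+N,t+j+1)$ to obtain (5). The last assertion follows from Lemma 2.1. ∎

*Proof of Theorem A.* Put $w=r-1$, and suppose that $\Phi$ vanishes in widths less than $w$. For $r=2$ this is automatic. Write $t'=t+n+w$.

*Construction.* Let $x\in Z_w\subseteq E_{m,t}$, with lift $\xi\in H_m(t,t+w)$. Two lifts differ by a class from $H_m(t+1,t+w)$, so $\Phi\xi$ is independent of the lift. Also $\Phi\xi\in H'_{m-1}(t+N,t'+1)$ vanishes in $H'_{m-1}(t+N,t')$. Hence $\Phi\xi=\eta z$ for some $z\in E'_{m-1,t'}$, unique modulo $B'_w$. Put $\phi^rx=[z]$.

If $x\in B_w$, we can take $\xi=\partial u$ with $u\in H_{m+1}(t-w+1,t)$. Then $\Phi\xi=-\partial\Phi u=0$. So we have a homomorphism
$$\phi^r:Z_w/B_w\to E'_{m-1,t'}/B'_w.$$
It is zero in all bidegrees exactly when $\Phi$ vanishes in width $w$. In that case the construction continues with $r+1$.

*Part (2).* Let $\hat\xi\in H_m(t,t+j)$ witness $x\to_jy$, where $j\ge w$. The class $\Phi\hat\xi$ vanishes in $H'_{m-1}(t+N,t')$, so it comes from some $\zeta\in H'_{m-1}(t',t+N+j)$. The image $z$ of $\zeta$ in $E'_{m-1,t'}$ represents $\phi^rx$.

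The class $\partial\hat\xi\in H_{m-1}(t+j,t+j+w)$ lifts $y$. Therefore, if $z'$ represents $\phi^ry$,
$$\partial\zeta=\partial\Phi\hat\xi=-\Phi\partial\hat\xi=-\eta z'\quad\text{in }H'_{m-2}(t+N+j,t'+j+1).$$
By Lemma 2.1, $z\to_j-z'$. Taking $j=w$ shows that $\phi^r$ lands in $Z'_w/B'_w$. Taking all $j\ge w$ proves (2).

*Parts (1) and (3).* By Lemma 4.2, $\theta$ preserves $\to_j$ for $j<n+w$. This proves (1), by induction on the page. The case $j=n+w$ of that lemma is (3). ∎

**Remark 4.3 (cosimplicial and stable versions).** For a cosimplicial space use $W(a,b)=\operatorname{Tot}X[a,b)$, the derived totalization. The sequences (1) are again fibre sequences. The resulting spectral sequence agrees with that of Bousfield and Kan from $E_2$ on; see [An] and [Le, Proposition 6.3].

The groups $H_m$ are abelian for $m\ge2$, and Section 3 defines $\Phi$ for $m\ge3$. The proof of part (2) uses $\Phi$ in degree $m-1$. All the other steps use it only in degrees at least $m$. So Theorem A holds for classes of total degree at least $4$. Parts (1) and (3) also hold in total degree $3$, provided targets of total degree $2$ are read as $E_2$ modulo boundaries. The vanishing of $\phi^r$ is understood in all total degrees at least $3$.

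For (co)simplicial spectra the proof applies in all degrees.

## 5. Congruences come from pairs of differentials

A *filtered complex* is a chain complex $C$ of abelian groups with a decreasing filtration by subcomplexes such that $F^{m+1}C_m=0$. Put $C(a,b)=F^aC/F^bC$. The homology groups of these complexes form a system $H(C)$.

Call $C$ *first quadrant* if $F^1C=C$ and $C_m=0$ for $m<2$. Call it *free* if $\operatorname{gr}C$ is free. After splitting the filtration, a free first quadrant complex is a multicomplex.

**Proposition 5.1** (after [MN]). *For every first quadrant system $H$ there is a free first quadrant complex $C$ with $H(C)\cong H$, such that every morphism $H\to H(M)$, for any filtered complex $M$, is induced by a filtered chain map $C\to M$.*

*Proof. Step 1: elementary complexes.* For $a<b\le\infty$, let $U=U_m(a,b)$ have a generator $x$ of degree $m$ in row $a$ and a generator $Dx$ in row $b$. If $b=\infty$, put $Dx=0$. The nonzero groups of $H(U)$ are
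$$H_m(c,d)=\mathbb Z\quad(c\le a<d\le b),\qquad H_{m-1}(c,d)=\mathbb Z\quad(a<c\le b<d).$$

Each class $\xi\in H_m(a,b)$ determines a unique morphism $H(U)\to H$ with $[x]\mapsto\xi$. To see this, put $\xi_{c,d}=\eta\xi$ for $c\le a$, $d\le b$. Put $\zeta_{c,d}=\eta\partial\xi$ for $c\le b$, where $\partial\xi\in H_{m-1}(b,\infty)$ is read as zero if $b=\infty$. These families are compatible with $\eta$. Naturality and exactness give
$$\xi_{c,d}=0\ \ (d\le a),\qquad \zeta_{c,d}=0\ \ (c\le a\text{ or }d\le b),\qquad \partial\xi_{c,d}=\zeta_{d,e},\qquad\partial\zeta_{c,d}=0.$$
So sending the generators of $H(U)$ to these classes defines the morphism.

Every morphism $H(U)\to H(M)$ is induced by a filtered chain map, obtained by choosing a representative for the image of $[x]$. Suppose a filtered chain map induces zero. Then it sends $x$ to $Dp+q$ with $p\in F^aM$ and $q\in F^bM$, and $x\mapsto p$, $Dx\mapsto q$ is a filtered nullhomotopy. Both facts extend to direct sums of elementary complexes.

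*Step 2: systems of free groups.* Suppose all groups of $H$ are free. Each $E_{m,t}$ has a finite filtration
$$0=B_1\subseteq\dots\subseteq B_\infty\subseteq Z_\infty\subseteq\dots\subseteq Z_1=E_{m,t}.$$
Since $E_{m,t}/B_j$ embeds in $H_m(t-j+1,t+1)$, the groups $B_{j+1}/B_j$ and $Z_\infty/B_\infty$ are free. The relation $\to_j$ identifies $Z_j/Z_{j+1}$ with $B_{j+1}/B_j$ in bidegree $(m-1,t+j)$, so it is free too.

Lift a basis of each $Z_j/Z_{j+1}$ to $H_m(t,t+j)$, and a basis of $Z_\infty/B_\infty$ to $H_m(t,\infty)$. Step 1 gives a morphism $H(U)\to H$, where $U$ is a first quadrant sum of elementary complexes. On each $E_{m,t}$ it sends a basis to lifts of bases of the filtration quotients. It is therefore an isomorphism in width one, and hence in all widths by the five lemma.

*Step 3: the general case.* The map $H_m(a,\infty)\to H_m(a,b)$ is onto for $b\ge m$, and rows below $1$ contribute nothing. So $H$ is generated under $\eta$ by the groups $H_m(a,\infty)$ with $1\le a\le m$, $m\geq 2$, and the groups $H_m(a,b)$ with $1\le a<b<m$. Hence there is a surjection $H(U^0)\to H$, with $U^0$ a first quadrant sum of elementary complexes.

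Its kernel is a first quadrant system of free groups, so it has the form $H(U^1)$ by Step 2. Realize the inclusion by $i:U^1\to U^0$. Let $C$ be the mapping cone, with the direct sum filtration. The cone sequence in each window gives $H(C)\cong H$.

Given $H\to H(M)$, realize the composite $H(U^0)\to H(M)$ by a map $f_0$. By Step 1, $f_0i$ is filtered nullhomotopic, so $f_0$ extends over $C$. The extension induces the given morphism because $H(U^0)\to H$ is onto. ∎

**Proposition 5.2.** *Let $(\theta,\Phi)$ be an $n$-congruence between first quadrant systems $H,H'$. There are multicomplexes $(C,D)$ and $(C,D')$ realizing $H$ and $H'$ such that $D-D'$ raises filtration by $N$. In widths at most $N$, the map $\theta$ is induced by the identity and $\Phi$ is induced by $D-D'$.*

*Proof.* Begin with models $(C,D)$ of $H$ and $(C',D')$ of $H'$ from Proposition 5.1.

*Step 1: a morphism of systems.* Define a filtered complex $M$ by
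$$F^kM_m=F^kC'_m\oplus F^{k+N}C'_{m-1},\qquad D(p,q)=(D'p+q,-D'q).$$
We construct a morphism $g:H\to H(M)$.

If $b-a\le N$, the complex $M(a,b)$ splits as a direct sum, with homology $H'_m(a,b)\oplus H'_{m-1}(a+N,b+N)$. Put $g=(\theta,\Phi)$.

If $b-a\ge N$, there are natural maps
$$v:H'_m(a,a+N)\to H_mM(a,b),\qquad [p]\mapsto[(p,-D'p)],$$
$$\kappa:H'_{m-1}(b,b+N)\to H_mM(a,b),\qquad[q]\mapsto[(0,q)].$$
The first is well defined: if $p=D'p_1+q_1$ with $p_1\in F^a$ and $q_1\in F^{a+N}$, then $(p,-D'p)=D(p_1,q_1)$. So is the second: if $q=D'q_1+q_2$ with $q_1\in F^b$ and $q_2\in F^{b+N}$, then $(0,q)\equiv-D(0,q_1)$ modulo $F^bM$. Put
$$g=v\theta\eta+\kappa\theta\partial.$$

In width $N$ this formula reads $(\theta,\theta\partial-\partial\theta)$, so the two definitions agree by (2). Hence $g$ commutes with $\eta$, as in Lemma 4.1. To check that it commutes with $\partial$, we may again assume both widths are at least $N$. The formulas give $\partial v=0$ and $\partial\kappa=v$. Therefore $\partial g=v\theta\partial=g\partial$.

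*Step 2: a chain map modulo filtration $N$.* By Proposition 5.1, $g$ is induced by a filtered chain map $(f,h):C\to M$. Thus $f:C\to C'$ preserves filtration, and
$$h=fD-D'f$$
raises it by $N$. In widths at most $N$, the maps $f$ and $h$ induce $\theta$ and $\Phi$. In particular $\operatorname{gr}f$ is a quasi-isomorphism.

*Step 3: making the underlying groups equal.* For each basis element $c'\in C'_{m,t}$ with $m>\max(t,2)$, add to $C$ a pair of generators $c,Dc$ in row $t$. Extend $f$ by $fc=c'$ and $fDc=D'c'$. This changes neither $H(C)$ nor the induced maps. Now $\operatorname{gr}^tf$ is onto in degrees above $\max(t,2)$. It is also onto in that bottom degree, being onto both homology and boundaries. So $f$ has a filtered additive section $\sigma$.

The kernel of $\operatorname{gr}f$ is an acyclic complex of free abelian groups. It therefore has a basis of the form $\{\bar k_\alpha,D_0\bar k_\alpha\}$. Lift each $\bar k_\alpha$ to $k_\alpha\in\ker f$, correcting an arbitrary lift by means of $\sigma f$. Let $K$ be the subcomplex spanned by the $k_\alpha$ and $Dk_\alpha$. Passing to associated graded groups shows that $C=K\oplus\sigma C'$ as filtered graded groups.

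Let $\pi:C\to C'$ be the projection along $K$, and put $D''=\pi D\sigma$. Then $(C',D'')\cong C/K$. Since $\operatorname{gr}K$ is acyclic, $\pi$ identifies $H$ with $H(C',D'')$.

The map $e=f-\pi$ vanishes on $\sigma C'$ and on each $k_\alpha$, and $eDk_\alpha=hk_\alpha$. So $e$ raises filtration by $N$. Moreover
$$(D''-D')\pi=h-eD+D'e.$$
Hence $D''-D'$ raises filtration by $N$. If $x\in F^a$ and $Dx\in F^b$, the last two terms applied to $x$ contribute zero to the homology of $C'(a+N,b+N)$. So $D''-D'$ induces $\Phi$. Since $f=\pi$ on windows of width at most $N$, the identity induces $\theta$. Thus $(C',D'')$ and $(C',D')$ are the required pair. ∎

## 6. Realization and proof of Theorem B

**Proposition 6.1.** *Every first quadrant filtered complex $C$, not necessarily free, functorially determines a simplicial space $X(C)$ with $H^{X(C)}\cong H(C)$. If two differentials $D,D'$ on $C$ differ by a map raising filtration by $N$, their simplicial spaces have equivalent $n$-stems. The associated congruence is induced by the identity and $D-D'$.*

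*Proof.* Define a bicomplex $A(C)$, which is zero for $s<0$, by
$$A_{s,t}=F^tC_{s+t}\oplus F^tC_{s+t-1},\qquad d^v(x,y)=(Dx+y,-Dy),\qquad d^h(x,y)=(-y,0).$$
The two differentials anticommute. The vertical cycles are the pairs $(x,-Dx)$. Such a cycle is a vertical boundary exactly when $x\in F^{t+1}$. So the vertical homology is $\operatorname{gr}^tC_{s+t}$.

Let $\tau_{\ge k}A(C)$ be the vertical connective truncation. Its bottom row is $F^kC$, and all its higher rows are exact. Hence
$$\operatorname{Tot}\tau_{\ge k}A(C)\to F^kC,\qquad(x,y)\mapsto x,\tag{6}$$
is a quasi-isomorphism, natural in $C$ and $k$.

Let $X(C)$ be the bisimplicial abelian group corresponding to $\tau_{\ge1}A(C)$ under the Dold–Kan correspondence. For $a\ge1$, the map
$$\tau_{\ge a}A(C)=\tau_{\ge a}A(F^aC)\longrightarrow\tau_{\ge a}A(C(a,b))$$
is a vertical Postnikov section, by the computation of vertical homology. Thus, naturally in $(a,b)$,
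$$X(C)[a,b)\ \text{ is modelled by }\ \tau_{\ge\max(a,1)}A(C(a,b)).\tag{7}$$
By (6) and the Eilenberg–Zilber theorem, the diagram $W(a,b)$ is modelled by the diagram of complexes $C(a,b)$. This proves the first assertion.

For $b-a\le N$, the diagrams (7) for $D$ and $D'$ are identical. This gives the equivalence of stems, with $\theta$ the identity.

The group $\pi_m(T_a,T_b)$ is the relative homology of $C(b,b+N)\to C(a,a+N)$. Its cycles are pairs $(p,q)$ in which $q$ is a cycle mapping to $Dp$. In these terms $u_X[x]=[(x,Dx)]$, $u_Y[x]=[(x,D'x)]$ and $\iota[z]=[(0,z)]$. So (3) gives $\Phi[x]=[(D-D')x]$. ∎

**Theorem 6.2.** *Let $H,H'$ be first quadrant systems, with families of maps $\theta,\Phi$ as displayed in Definition 3.1. The following are equivalent, up to isomorphism of the two systems.*

1. *The data arise from an equivalence of $n$-stems of simplicial spaces.*
2. *They form an $n$-congruence.*
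3. *They are induced by the identity and $D-D'$, for multicomplexes $(C,D)$ and $(C,D')$ with $D_i=D'_i$ for $i\le n$.*

*Proof.* The implications (1)⇒(2)⇒(3)⇒(1) are Propositions 3.2, 5.2 and 6.1. ∎

Theorem B follows by passing to spectral sequences.

## 7. Examples

**Example 7.1 (the indeterminacy is necessary).** Over a field, every first quadrant spectral sequence splits into pieces with one generator and pieces with two generators joined by a differential. Suppose two such spectral sequences agree through $E^{n+2}$. Choose the same pieces for $d^2,\dots,d^{n+1}$. The remaining pieces have the same underlying bigraded vector space, namely $E^{n+2}$.

This gives two differentials on one bigraded vector space whose difference raises filtration by $N$. By Proposition 6.1, the two spectral sequences come from spaces with equivalent $n$-stems. In particular, the $n$-stem does not always determine $E^{n+3}$.

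**Example 7.2 (the stem knows more than the spiral system).** Let $n\ge1$ and $m\ge N+2$. Put $V=\mathbb Z/8\oplus\mathbb Z/2$ and $z=(2,1)\in V$. For $\epsilon=0,1$ define a two-term complex $C^\epsilon$ by
$$C_m^\epsilon=\{(u,v,w)\in V\oplus\mathbb Z/4:\ w\equiv\epsilon v\bmod2\},\qquad C^\epsilon_{m-1}=\mathbb Z/4\oplus\mathbb Z/4,$$
$$D(u,v,w)=(u+2v,w).$$
Filter $C^\epsilon_m$ with the subgroup $\langle(0,0,2)\rangle$ in row $2$ and the quotient $V$ in row $1$. Put the two summands of $C^\epsilon_{m-1}$ in rows $2$ and $N+1$.

The differential $d^2$ on $V$ has kernel $\langle z\rangle\cong\mathbb Z/4$. The differential $d^{n+1}$ from row $2$ hits the even classes in row $N+1$. The last possible differential is
$$d^{n+2}:\langle z\rangle\to\mathbb Z/2,\qquad z\mapsto\epsilon.$$
Every homomorphism $V\to\mathbb Z/4$ sends $z$ to an even class. By Corollary (a), the $n$-stem of $X(C^\epsilon)$ therefore determines its whole spectral sequence.

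However, the groups of width at most $N$ for $\epsilon=0,1$ are isomorphic, compatibly with all maps $\eta$ and all exact sequences with $c-a\le N$. Indeed, for $a\ge2$ the complexes $C^\epsilon(a,b)$ coincide. For $a\le1$, the only nonzero homology is $V$ when $b=2$, and
$$K_\epsilon=\{(kz,w):\ k,w\in\mathbb Z/4,\ w\equiv\epsilon k\bmod2\}$$
when $3\le b\le N+1$. The isomorphism $K_0\to K_1$ given by $(kz,w)\mapsto(kz,w+k)$ fixes $(0,0,2)$ and commutes with projection to $V$. In the stated range, the boundaries out of $V$ are independent of $\epsilon$, and those out of $K_\epsilon$ have zero target.

These data contain the spiral $n$-system. For the horizontal cycles in $A(C)$ are the pairs $(x,0)$, so the natural homotopy groups of [DKS] are $\pi^\natural_{s,t}X(C)=H_{s+t}(F^tC)$, and the spiral sequence is the exact sequence of $F^{t+1}C\subseteq F^tC$. Now apply this to each $C^\epsilon(k,k+N)$. Thus the two spiral $n$-systems are isomorphic, although the $E^{n+3}$-terms differ.

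**Example 7.3 (a longer determined differential).** Let $n\ge1$ and $m\geq 2n+2$. Take the projection $\mathbb Q\to\mathbb Q/2\mathbb Z$, in degrees $m$ and $m-1$. Put $\mathbb Q$ in row $1$. Filter the target with its subgroup $\mathbb Z/2\mathbb Z$ in row $2n+1$ and its quotient $\mathbb Q/\mathbb Z$ in row $n+1$.

The only group to check in Corollary (b) is $\operatorname{Hom}(\mathbb Q,\mathbb Z/2)=0$, for $r=n+1$. So the $n$-stem determines the whole spectral sequence, including the nonzero differential $d^{2n+1}:\mathbb Z\to\mathbb Z/2$.

## 8. Proof of Theorem C

*Existence.* Let $Q$ be a simplicial $n$-stem. Each $Q_k$ is a simplicial space, so it has a spectral sequence. For $j\le n$, define $\to_j$ between rows $t$ and $t+j$ using any $Q_k$ that contains both rows. This is independent of $k$, because the maps of the tower induce equivalences on common windows.

Put $Z_1=E^2$ and $B_1=0$. For $1\le j\le n$, let $Z_{j+1}=\{x:x\to_j0\}$, and let $B_{j+1}$ be the group of targets of $\to_j$. As in any single window, $\to_j$ is a homomorphism $Z_j\to E^2/B_j$ with kernel $Z_{j+1}$ and image $B_{j+1}/B_j$.

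If $i+i'\le n$, then $B_{i+1}\subseteq Z_{i'+1}$, because the three rows involved lie in one $Q_k$. So if $2j-1\le n$, we have $B_j\subseteq Z_{j+1}$ and $B_{j+1}\subseteq Z_j$. Then $\to_j$ induces an endomorphism $d^{j+1}$ of $E^{j+1}=Z_j/B_j$. If $2j\le n$, this endomorphism squares to zero and has homology $Z_{j+1}/B_{j+1}$. This gives the required functor when $2(R-1)-1\le n$.

*Nonexistence.* Let $j$ be least with $2j-1>n$. Then $j\ge2$, and it suffices to exclude $R=j+1$.

Let $C$ be free on $x,y,z$, in degrees $m+1,m,m-1$ and rows $1,j+1,2j$ respectively, where $m>2j$. Put
$$Dx=y,\qquad Dy=z,\qquad Dz=0.$$
Although $D^2\ne0$, it raises filtration by $2j-1\ge N$. So each $C(k,k+N)$ is a filtered complex, and (7) defines a simplicial $n$-stem $Q$. Its $E^2$-term is free on $x,y,z$.

The subobject $\langle y,z\rangle$ and the quotient $C/\langle z\rangle$ are filtered complexes. They give maps of stems
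$$Q'\to Q\to Q'',$$
in which $Q'$ and $Q''$ are stems of simplicial spaces.

Suppose the functor exists. For degree reasons, the only possible differentials in $Q$ are $d^j$ on $y$ and $d^{j+1}$ on $x$. Naturality for $Q'\to Q$ forces $d^jy=z$. Hence $E^{j+1}Q=\mathbb Zx$ and $d^{j+1}x=0$. Naturality for $Q\to Q''$ then gives $d^{j+1}x=0$ in $Q''$. But there $d^{j+1}x=y\ne0$, a contradiction.

Functorial Reedy fibrant replacement gives the same counterexample among the Reedy fibrant stems considered in [BB]. ∎
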